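\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{fact*}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Limits of Percentage Fees,\\ and of All Contingent Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobzinski, Oren and Vondr\'ak showed that the Nash Social Welfare can be maximized by an incentive compatible mechanism if each player pays a percentage of her value. With polynomially many value queries their approximation ratio is $\tilde O(\sqrt m)$, where $m$ is the number of items. They asked whether one can rule out a better ratio for \emph{every} incentive compatible mechanism.

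We prove this impossibility, already for submodular valuations, where a constant ratio is achievable without incentives. The result holds for every way of charging a player as a function of her realized value, provided that her profit strictly increases with that value. With $n$ players and polynomially many value queries, the ratio is at least $\min\{(1-\gamma)n,\ \Omega(m/(n\log m))\}$ for every fixed $\gamma>0$. This is tight up to polylogarithmic factors for all $m\ge n$. If valuations are given by circuits, no polynomial time mechanism achieves $m^{1/2-\eps}$ unless $NP=RP$.

We also give a lower bound for demand queries. For XOS valuations, a percentage fee mechanism that makes polynomially many demand queries and succeeds with probability $1/2$ has ratio at least $(\log m)^{1-o(1)}$. Here too, a constant ratio is achievable without incentives.
\end{abstract}

\section{Introduction}

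A central question in Algorithmic Mechanism Design is whether incentives make optimization harder. For the social welfare, the VCG mechanism shows that incentives cost nothing when computation is free. For the Nash Social Welfare (NSW), the geometric mean of the players' values, even this fails: with the usual payments, no dominant strategy mechanism has a bounded approximation ratio.

Dobzinski, Oren and Vondr\'ak \cite{DOV}, building on Cole, Gkatzelis and Goel \cite{CGG}, overcame this by changing how players pay. If each player hands over a fraction of her value for the outcome, then an analog of VCG maximizes the NSW exactly. Separately, algorithms for the NSW have become very good. Constant ratios are known for submodular valuations with value queries \cite{LV,GHLVV} and for subadditive valuations with demand queries \cite{DLRV}. It is natural to hope for a single mechanism that is incentive compatible, efficient, and approximately optimal.

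The known mechanisms are far from this goal. With polynomially many queries, the best ratio for $m$ items is $\tilde O(\sqrt m)$ \cite{DOV}. The known impossibilities do not explain the gap. One applies only to maximal-in-range mechanisms \cite{DOV}. Another is a value query bound that holds even without incentives \cite{DNS}, and hence only for classes beyond submodular valuations. Accordingly, \cite{DOV} asks whether beating $\sqrt m$ is hard for all incentive compatible mechanisms, whether demand queries help, and what other payment schemes could achieve, for example a mix of fixed and percentage fees.

In this paper we settle the first question, both for value queries and for running time. The answer stays the same for mixed fees, and for much more general payment schemes. We make partial progress on the second question by showing that demand queries cannot give a constant ratio.

\subsubsection*{Our Model}

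\paragraph{The setup.} There are $n\ge2$ players and a set $M=[m]$ of items. Player $i$ has a monotone valuation $v_i:2^M\to\R_+$ with $v_i(\emptyset)=0$. An allocation consists of disjoint bundles $S_1,\dots,S_n$, and its NSW is $(\prod_i v_i(S_i))^{1/n}$. A valuation is \emph{submodular} if $v(S)+v(T)\ge v(S\cup T)+v(S\cap T)$ for all $S,T$. It is \emph{XOS} if it is the maximum of a list of non-negative additive functions, called clauses. For a vector $a$ we write $a(S)=\sum_{j\in S}a_j$.

\paragraph{Fees.} A \emph{contingent fee} is a function $\varphi:\R_+\to\R$ such that $x-\varphi(x)$ is strictly increasing. A player whose realized value is $x$ pays $\varphi(x)$. This is the notion of a contingent contract studied by Deb and Mishra \cite{DM}. The traditional model allows only constant functions. The \emph{percentage fee model} allows only $\varphi(x)=px$ with $p\in[0,1)$. Two-part tariffs and progressive royalties are further examples. Some strictness is needed, since the fee $\varphi(x)=x$ makes every allocation rule incentive compatible.

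\paragraph{Incentive compatibility.} A deterministic mechanism maps the reports to an allocation and a fee for each player. Fix a player and the reports of the others, and let $S(v)$ and $\varphi_v$ be her bundle and her fee when she reports $v$. The mechanism is \emph{incentive compatible} if in every such situation, for all $v,v'$,
\begin{equation}\label{eq:ic}
v(S(v))-\varphi_v\big(v(S(v))\big)\ \ge\ v(S(v'))-\varphi_{v'}\big(v(S(v'))\big).
\end{equation}
A randomized mechanism is incentive compatible if it is so for every outcome of its coins, as the mechanisms of \cite{DOV} are.\footnote{Incentive compatibility in expectation is almost no constraint with percentage fees. Run any deterministic algorithm with probability $1-\eps$, and otherwise assign the items uniformly at random. A player then receives each bundle $S$ with some probability $P(S)\ge\eps n^{-m}$. Let her keep the fraction $\eps n^{-m}/P(S)$ of her value. Her expected profit is $\eps n^{-m}\sum_S v(S)$, whatever she reports.}
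Unless we say otherwise, ratio $\rho$ means that on every instance the expected NSW is at least $OPT/\rho$. Bounds on queries and running time hold for every outcome of the coins.

\paragraph{Access to the valuations.} A \emph{value query} asks for $v(S)$. A \emph{demand query} specifies prices $p\in\R_+^M$ and returns a maximizer of $v(S)-p(S)$, with ties broken by a fixed order on the bundles. An \emph{XOS query} returns the first clause in the list that attains $v(S)$. In the computational model, each valuation is given by a circuit. A mechanism may treat two descriptions of one valuation differently, in which case we regard them as two reports.

\subsubsection*{Our Results I: A Tight Impossibility for All Contingent Fees}

Our main result is proved in Section~\ref{sec:sub}.

\begin{theorem*}
Fix $\gamma\in(0,1)$. Every incentive compatible mechanism with contingent fees for submodular valuations that makes $\poly(m)$ value queries has ratio at least
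\[
\min\Big\{(1-\gamma)n,\ \Omega\Big(\frac{m}{n\log m}\Big)\Big\}.
\]
In particular, for a suitable number of players the ratio is $\Omega(\sqrt{m/\log m})$.
\end{theorem*}

A percentage fee mechanism of \cite{DOV} achieves $O(\min\{n\log^2m,\ m/n\})$ with polynomially many value queries. The theorem therefore determines the best ratio up to a factor of $O(\log^2m)$ for all $m\ge n$. It also shows that percentage fees are nearly optimal among all contingent fees. The barrier remains when the valuations are given explicitly.

\begin{theorem*}
Fix $\eps>0$ and suppose that $NP\ne RP$. For submodular valuations given by circuits, no polynomial time incentive compatible mechanism with contingent fees has ratio $m^{1/2-\eps}$. For any fixed number of players $n\ge2$, no such mechanism has ratio $n-\eps$.
\end{theorem*}

For fixed $n$, a ratio of $n+\eps$ is achievable in polynomial time \cite{DOV}, so the threshold is exactly $n$. The matching bound was previously known only for maximal-in-range mechanisms, where it holds even for additive valuations \cite{DOV}. Both of our theorems hold for every objective that lies between the minimum and the average of the players' values.

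For the social welfare in the traditional model, bounds of this order are due to Dobzinski \cite{D11} and to Dobzinski and Vondr\'ak \cite{DV12,DV16}, and they are matched by Qiu and Weinberg \cite{QW}. We follow the direct hardness approach of \cite{D11}: fix all players but one, and show that serving this player is hard. However, those proofs multiply her valuation by a huge number, $2^{2m}$ in \cite{DV12}, so that prices only break ties. Under percentage fees, multiplying a valuation does not change the player's preferences at all.

We replace scaling by a symmetry argument. A good mechanism must give a player a bundle that is correlated with small random changes in her item values. If we draw these changes twice, then half of the time the first draw gives her at least the profit of the second. Starting from the second valuation, a small bonus around the first bundle then forces the mechanism to find a bundle that has a bonus. Only comparisons between profits are used, which is why the form of the fees does not matter.

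Two further ingredients are adapted from earlier work. Hiding a perturbation in the slack of a concave function comes from the symmetry gap technique \cite{FMV}, which Dughmi and Vondr\'ak \cite{DuV} applied to mechanisms. Describing the hidden location by an error correcting code comes from \cite{DV12q,DV12}.

\subsubsection*{Our Results II: Demand Queries Do Not Give a Constant Ratio}

In the traditional model, demand queries remove the $\sqrt m$ barrier. The best known ratio for the social welfare with XOS valuations is $O(\log\log m)$, by Rubinstein and Singla \cite{RS}. In Section~\ref{sec:demand} we show that percentage fee mechanisms for the NSW cannot match this.

\begin{theorem*}
Consider an incentive compatible percentage fee mechanism for XOS valuations that makes at most $\exp(m^{1/3})$ value, demand and XOS queries. If on every instance its NSW is at least $OPT/\rho$ with probability at least $1/2$, then $\rho=\Omega(\log m/(\log\log m)^2)$.
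\end{theorem*}

Hence the constant ratio of \cite{DLRV} is out of reach. The proof adds decoy clauses that attract every demand query. Decoys were used to prove hardness of maximization under a cardinality constraint \cite{BDO,BDK}. In our setting the constraint is an unknown menu, and we build the decoys from the menu itself.

\section{Implementability with Contingent Fees}\label{sec:ic}

Fix a deterministic incentive compatible mechanism, a player, and the reports of the other players. Let $U(v)$ be her profit when her valuation is $v$ and she reports it, that is, the left side of (\ref{eq:ic}). The next lemma is the only way in which Section~\ref{sec:sub} uses incentives. It is a form of the acyclicity condition of Deb and Mishra \cite{DM}.

\begin{lemma}\label{lem:force}
Suppose that $U(v')\ge U(v'')$ and $v(S(v'))>v'(S(v'))$. Then $v(S(v))>v''(S(v))$.
\end{lemma}

\begin{proof}
A player with valuation $v$ can report $v'$. Since $x-\varphi_{v'}(x)$ is strictly increasing, she then earns more than $U(v')$. Thus $U(v)>U(v')\ge U(v'')$. If $v''(S(v))\ge v(S(v))$, then a player with valuation $v''$ earns at least $U(v)$ by reporting $v$. This gives $U(v'')\ge U(v)$, a contradiction.
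\end{proof}

\begin{corollary}\label{cor:mono}
Suppose that $v(S)>v'(S)$ for all bundles that contain item $j$, and $v(S)=v'(S)$ for all other bundles. If $j\in S(v')$, then $j\in S(v)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:force} with $v''=v'$.
\end{proof}

Section~\ref{sec:demand} uses the taxation principle, which for percentage fees takes the following form.

\begin{lemma}\label{lem:menu}
In the percentage fee model, either the player always receives $\emptyset$, or there is a function $q:2^M\to[0,1]$ with $q(\emptyset)=0$ and $\max_Sq(S)=1$ such that $S(v)$ maximizes $q(S)v(S)$ for every $v$.
\end{lemma}

\begin{proof}
For $S\ne\emptyset$, let $q(S)$ be the supremum of the fraction that the player keeps, over all reports that yield $S$. Set $q(S)=0$ if there is no such report or if $S=\emptyset$. By (\ref{eq:ic}), $U(v)\ge q(S)v(S)$ for all $S$. By definition, $U(v)\le q(S(v))\,v(S(v))$. If some report yields a non-empty bundle, then $\max_Sq(S)>0$ and we divide by it.
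\end{proof}

\section{An Impossibility Result for Submodular Valuations}\label{sec:sub}

\begin{theorem}\label{thm:query}
For every $\gamma\in(0,1)$ there is $c>0$ such that the following holds. Let $m,n\ge2$ and $1\le\rho\le(1-\gamma)n$, and suppose that $\kappa=m/(n\rho)$ is at least $c^{-1}\log m$. Every incentive compatible mechanism with contingent fees that has ratio $\rho$ for $n$ submodular players and $m$ items makes at least $2^{c\kappa}$ value queries.
\end{theorem}

It follows that a mechanism with $Q$ queries has ratio at least $\min\{(1-\gamma)n,\ cm/(n\log(mQ))\}$.

\begin{theorem}\label{thm:np}
Fix $\gamma,\eps>0$, and let $n=n(m)$ be computable in time $\poly(m)$, with $2\le n\le m^{1/2-\eps}$ for all large $m$. If a polynomial time incentive compatible mechanism with contingent fees has ratio $(1-\gamma)n$ for $n$ submodular valuations given by circuits, then $NP=RP$.
\end{theorem}

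One construction proves both theorems. It uses asymptotically good codes, such as those of Spielman \cite{Sp}.

\begin{fact*}
There is a rational constant $\Delta\in(0,1)$ such that for every $\ell$ there is a code $\{0,1\}^\ell\to\{\pm1\}^N$ with $N=O(\ell)$, a polynomial time encoder, and a polynomial time decoder that corrects up to $\Delta N$ errors. In particular, distinct codewords differ in more than $\Delta N$ positions.
\end{fact*}

Throughout this section, $\cM$ is an incentive compatible mechanism with ratio $\rho$, and the parameters are as in Theorem~\ref{thm:query}. All constants depend only on $\gamma$. We choose $c$ last, so $\kappa/\log m$ exceeds any constant that we need.

\subsection{The Hard Distribution}

Fix a rational constant $\beta>1$ with
\begin{equation}\label{eq:beta}
\beta^4-1<\Delta/48.
\end{equation}
Choose an integer $H\ge1$ and then a rational $\theta>0$ such that
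\begin{equation}\label{eq:H}
3\sum_{t>H}\beta^{-t}\le\frac\gamma{16},\qquad 3\theta\sum_{t=0}^H\beta^{3t}\le\frac\gamma{16}.
\end{equation}
Let $p_0=\theta/n$, and let $L\ge H$ be the largest integer with $\sum_{t=0}^Lp_0\beta^{3t}\le1$. We define \emph{levels} $t=0,\dots,L$. Level $t$ has weight $w_t=\beta^{-4t}$. Its probability is $p_t=p_0\beta^{3t}$ if $t<L$, and level $L$ gets the remaining probability. By the maximality of $L$, and since $\beta^3\le2$,
\begin{equation}\label{eq:pt}
p_0\beta^{3t}\le p_t\le3p_0\beta^{3t}\qquad\text{for } t=0,\dots,L.
\end{equation}
Let $\bar w=\sum_tp_tw_t\ge p_0$ be the expected weight, and let
\[
C=\frac{\gamma p_0m}{8\rho}=\frac{\gamma\theta\kappa}8 .
\]
In a random instance, each pair of a player $i$ and an item $j$ independently draws a level, and $a_{ij}$ is the weight of that level. The valuation of player $i$ is
\[
v_i(S)=C+a_i(S)\quad\text{for }S\ne\emptyset,\qquad v_i(\emptyset)=0 .
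\]
It is monotone and submodular. In the computational model we describe it by a canonical circuit that depends only on $C$ and $a_i$.

Run $\cM$ on a random instance and choose $i$ and $j$ uniformly at random. Let $\pi_t$ be the probability that $i$ receives $j$, given that the pair $(i,j)$ has level $t$. We first show that a good mechanism must react to the levels.

\begin{lemma}\label{lem:react}
We have $\pi_0\ge\pi_1\ge\dots\ge\pi_L$. Moreover, $\pi_0\ge1/(2\rho)$ and $\pi_0-\pi_L\ge\gamma\pi_0/2$.
\end{lemma}

\begin{proof}
The first statement follows from Corollary~\ref{cor:mono}, after fixing the coins and all other levels. Each item goes to at most one player, so
\[
\pi_L\le\sum_tp_t\pi_t\le\frac1n\le\frac{1-\gamma}\rho .
\]

To bound the optimum, give $j$ to $i$ whenever $i$ is the only player whose level for $j$ is at most $H$. By (\ref{eq:H}) and (\ref{eq:pt}), the levels above $H$ contribute at most $\gamma\bar w/16$ to $\bar w$. Also, the probability that some other player has level at most $H$ for $j$ is at most $\gamma/16$. The weight that $i$ collects is thus a sum of $m$ independent variables in $[0,1]$ with total mean at least $(1-\gamma/8)\bar wm\ge\theta\kappa/2$. By the Chernoff bound and a union bound over the $n\le m$ players, with probability at least $1-\gamma/8$ every player collects at least $(1-\gamma/4)\bar wm$. Hence $\E[OPT]\ge(1-3\gamma/8)\bar wm$.

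The NSW is at most the average value, so
\[
\Big(1-\frac{3\gamma}8\Big)\frac{\bar wm}\rho\ \le\ C+m\sum_tp_tw_t\pi_t\ \le\ \frac{\gamma\bar wm}{8\rho}+m\bar w\pi_0 .
\]
Therefore $\pi_0\ge(1-\gamma/2)/\rho$, and $\pi_L/\pi_0\le(1-\gamma)/(1-\gamma/2)\le1-\gamma/2$.
\end{proof}

The objective plays no further role. We used only that it lies between the minimum and the average of the values.

\subsection{Bundles that Correlate with Random Signs}

Fix a level $t<L$ and an interval $I\subseteq[m]$. Draw a random instance, the coins of $\cM$, and a uniformly random player $i$. \emph{Mark} every item that has level $t$ for player $i$, and give it the sign $\xi_j=+1$. Mark each item of level $t+1$ independently with probability $p_t/p_{t+1}$, and if it is marked give it the sign $\xi_j=-1$. Let $J$ be the set of marked items in $I$.

Let $\omega$ consist of the coins, the player $i$, the valuations $v_{-i}$, the set $J$, and the weights of player $i$ outside $J$. Each sign occurs with probability $p_t$. Hence, given $\omega$, the vector $\xi$ is uniform in $\{\pm1\}^J$. For fixed $\omega$, we write $v^\xi$ for the valuation of player $i$ with signs $\xi$, and $T^\xi=S(v^\xi)$ for her bundle. Given integers $k$ and $y$, we call $\xi$ \emph{good} if
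\[
|T^\xi\cap J|=k\qquad\text{and}\qquad\xi(T^\xi\cap J)=y .
\]

\begin{lemma}\label{lem:bias}
For some constant $c_1>0$, there are $t,I$ and integers $1\le y\le k\le m$ with
\begin{equation}\label{eq:adm}
w_tk\le C\qquad\text{and}\qquad y^2/k\ge c_1\kappa
\end{equation}
such that $\Pr_{\omega,\xi}[\xi\text{ is good}]\ge m^{-5}$.
\end{lemma}

\begin{proof}
Let $K_t=\lfloor C/w_t\rfloor$ and $\delta_t=\delta_0\beta^{-2t}$, where $\delta_0=\gamma(\beta-1)/(12\beta)$. Since $C\ge1$,
\[
\delta_tK_t\ge\delta_t^2K_t\ge\delta_0^2C/2=:c_1\kappa\ge1 .
\]
Let $X_t$ be the number of marked items in the bundle of player $i$, counted over all of $M$, and let $Y_t$ be the sum of their signs. Then
\[
\E[X_t]=mp_t(\pi_t+\pi_{t+1})\le2mp_t\pi_0,\qquad\E[Y_t]=mp_t(\pi_t-\pi_{t+1}).
\]

We claim that $\E[Y_t]\ge2\delta_t(\E[X_t]+K_t)$ for some $t<L$. By Lemma~\ref{lem:react} we have $K_t/(mp_t)\le\beta^t\gamma/(8\rho)\le\beta^t\pi_0$. So if the claim fails, then for all $t<L$,
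\[
\pi_t-\pi_{t+1}<2\delta_t(2+\beta^t)\pi_0\le6\delta_0\beta^{-t}\pi_0 .
\]
Summing over $t$ gives $\pi_0-\pi_L<\gamma\pi_0/2$, which contradicts Lemma~\ref{lem:react}.

Fix such a $t$. The variable $Y_t-\delta_t(X_t+K_t)$ has mean at least $1$ and never exceeds $m$. It is therefore positive with probability at least $1/m$. When it is positive, list the marked items of the bundle in increasing order, and cut the list into $\lceil X_t/K_t\rceil\le(X_t+K_t)/K_t$ consecutive groups of size at most $K_t$. Some group has size $k\le K_t$ and sign sum $y\ge\delta_tK_t$. These numbers satisfy (\ref{eq:adm}). Let $I$ be the interval spanned by this group. There are at most $m^4$ triples $(I,k,y)$, so one of them occurs with probability at least $m^{-5}$.
\end{proof}

Fix these parameters and write $w=w_{t+1}$. Every item of $J$ has weight $w$ or $\beta^4w$. We now draw the signs twice.

\begin{lemma}\label{lem:twice}
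Draw $\omega$, and then draw $\xi,\xi'\in\{\pm1\}^J$ uniformly and independently. With probability at least $m^{-10}/4$, the vector $\xi$ is good,
\[
U(v^\xi)\ge U(v^{\xi'}),\qquad\text{and}\qquad v^\xi(T^\xi)<v^{\xi'}(T^\xi)+\frac{\Delta wy}{48}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, both vectors are good with probability at least $m^{-10}$. This event is symmetric in $\xi$ and $\xi'$. So with probability at least $m^{-10}/2$, both are good and $U(v^\xi)\ge U(v^{\xi'})$.

Given $\omega$ and a good $\xi$, the quantity $\xi'(T^\xi\cap J)$ is a sum of $k$ independent signs. By Hoeffding's inequality, it is below $-y$ with probability at most $\exp(-y^2/(2k))\le m^{-10}/4$. If it is not below $-y$, then
\[
v^\xi(T^\xi)-v^{\xi'}(T^\xi)=\frac{(\beta^4-1)w}2\big(y-\xi'(T^\xi\cap J)\big)\le(\beta^4-1)wy ,
\]
and (\ref{eq:beta}) completes the proof.
\end{proof}

\subsection{Hiding a Bonus in a Submodular Valuation}

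To apply Lemma~\ref{lem:force}, we need to raise $v^{\xi'}$ by $\Delta wy/48$ at the bundle $T^\xi$. The new valuation must be submodular, and it may exceed $v^{\xi'}$ only on bundles that are hard to find.

Take the code with $\ell=\lfloor c_2\kappa\rfloor$, where the constant $c_2>0$ is small enough that $N\le\Delta^2c_1\kappa/128$. Let $d=\Delta y/2$. By (\ref{eq:adm}), and since $y\ge y^2/k$,
\begin{equation}\label{eq:d}
d\ge4\qquad\text{and}\qquad\sqrt{2Nk}\le d/4 .
\end{equation}

\subsubsection*{The Construction}

\begin{itemize}
\item Draw $\omega$ and $\xi'$. Give each $j\in J$ an independent uniform \emph{color} $(b_j,r_j)\in[N]\times\{\pm1\}$. Let $x_{b,r}(S)$ be the number of items of color $(b,r)$ in $S\cap J$.
\item For each codeword $z$, define a target vector $\mu^z$ and the distance of a bundle from it:
\[
\mu^z_{b,r}=\frac{k+rz_by}{2N},\qquad D_z(S)=\sum_{b,r}\big|x_{b,r}(S)-\mu^z_{b,r}\big| .
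\]
We say that $S$ \emph{reveals} $z$ if $D_z(S)<d$.
\item Define two convex functions on $\R$:
\[
\psi(u)=\frac{\max\{u,0\}^2}d,\qquad
h(u)=\begin{cases}u^2/d&\text{if }|u|\le2d,\\ 4|u|-4d&\text{otherwise.}\end{cases}
\]
\item For a set $Z$ of codewords, let $v_Z(\emptyset)=0$, and for $S\ne\emptyset$ let
\[
v_Z(S)=v^{\xi'}(S)+\frac w6\Big(\sum_{z\in Z}\psi\big(d-D_z(S)\big)-h\big(|S\cap J|-k\big)\Big).
\]
\end{itemize}

The random choices do not depend on $Z$. The entries of each target vector sum to $k$, and distinct codewords are far apart. Hence
\begin{equation}\label{eq:far}
\big||S\cap J|-k\big|\le D_z(S),\qquad\|\mu^z-\mu^{z'}\|_1>\Delta N\cdot\frac{2y}N=4d\quad\text{for }z\ne z' .
\end{equation}

\begin{lemma}\label{lem:decode}
A bundle reveals at most one codeword. Given the bundle, one can find this codeword, or determine that there is none, in polynomial time.
\end{lemma}

\begin{proof}
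Let $\hat z_b$ be the sign of $x_{b,+1}(S)-x_{b,-1}(S)$, with ties broken arbitrarily. We have $\mu^z_{b,+1}-\mu^z_{b,-1}=z_by/N$. So each position with $\hat z_b\ne z_b$ contributes at least $y/N$ to $D_z(S)$. If $S$ reveals $z$, there are fewer than $\Delta N/2$ such positions. It therefore suffices to decode $\hat z$ and test the resulting codeword.
\end{proof}

\begin{lemma}\label{lem:submod}
For every $Z$, the valuation $v_Z$ is monotone and submodular.
\end{lemma}

\begin{proof}
Let $a'$ be the weight vector of $v^{\xi'}$, and let $g(S)$ be the expression in parentheses in the definition of $v_Z$. Define $f(S)=C+a'(S)+\frac w6g(S)$ for all $S$, including $S=\emptyset$. We show that $f$ is submodular and monotone and that $f(\emptyset)\ge0$. This suffices, because lowering the value of $\emptyset$ to $0$ preserves both properties.

For submodularity, take distinct items $j,j'\notin S$. We must show that the second difference
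\[
g(S+j+j')-g(S+j)-g(S+j')+g(S)
\]
is at most $0$. It vanishes unless $j,j'\in J$. Since $h$ is convex, its term contributes at most $0$. So we may assume that one of the four bundles reveals some $z\in Z$, which gives $D_z(S)<d+2$. By (\ref{eq:far}) only one codeword satisfies this inequality, and $\big||S\cap J|-k\big|<d+2\le2d-2$. All four arguments of $h$ then lie in its quadratic range, so its term contributes exactly $-2/d$.

It remains to bound the term of $z$. Let
\[
u=d-D_z(S),\qquad\alpha=D_z(S)-D_z(S+j),\qquad\alpha'=D_z(S)-D_z(S+j').
\]
Then $|\alpha|,|\alpha'|\le1$. The function $D_z$ is a sum of convex functions of item counts, so it is supermodular. Thus $d-D_z(S+j+j')\le u+\alpha+\alpha'$. The function $\psi$ is non-decreasing and its derivative is $(2/d)$-Lipschitz. Hence the term of $z$ contributes at most
\[
\psi(u+\alpha+\alpha')-\psi(u+\alpha)-\psi(u+\alpha')+\psi(u)\le\frac{2|\alpha\alpha'|}d\le\frac2d .
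\]

For monotonicity, note that items outside $J$ do not affect $g$. Adding an item of $J$ increases $a'$ by at least $w$. It changes the term of $h$ by at most $4$. It changes at most one of the terms $\psi(d-D_z)$, and by at most $2$, since $\psi$ is $2$-Lipschitz on $(-\infty,d]$. So $f$ does not decrease.

Finally, $h(-k)\le4k$, so $f(\emptyset)\ge C-\frac23wk\ge0$ by (\ref{eq:adm}).
\end{proof}

\begin{lemma}\label{lem:find}
Let $Z$ be a non-empty set of codewords. With probability at least $m^{-10}/8$, the bundle that $\cM$ gives player $i$ in the instance $(v_Z,v_{-i})$ reveals a member of $Z$.
\end{lemma}

\begin{proof}
Fix $z\in Z$ and define $\xi_j=r_jz_{b_j}$ for $j\in J$. Given $\omega$, the three vectors $\xi$, $\xi'$ and $(b_j)_{j\in J}$ are uniform and independent. So the conclusions of Lemma~\ref{lem:twice} hold with probability at least $m^{-10}/4$. Condition on values of $\omega,\xi,\xi'$ for which they hold, and let $T=T^\xi$. The indices $b_j$ remain independent and uniform.

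An item $j$ has color $(b,r)$ exactly when $b_j=b$ and $\xi_j=rz_b$. Since $\xi$ is good, $T\cap J$ has $(k+rz_by)/2$ items with this sign. Hence $x_{b,r}(T)$ is binomial, with mean $\mu^z_{b,r}$ and variance at most $\mu^z_{b,r}$. By the Cauchy--Schwarz inequality and (\ref{eq:d}),
\[
\E[D_z(T)]\le\sum_{b,r}\sqrt{\mu^z_{b,r}}\le\sqrt{2Nk}\le d/4 .
\]
So $D_z(T)\le d/2$ with probability at least $1/2$. In that case, since $|T\cap J|=k\ge1$,
\[
v_Z(T)\ge v^{\xi'}(T)+\frac w6\cdot\frac d4=v^{\xi'}(T)+\frac{\Delta wy}{48}>v^\xi(T).
\]
Apply Lemma~\ref{lem:force} with $v=v_Z$, $v'=v^\xi$ and $v''=v^{\xi'}$. The bundle $S=S(v_Z)$ satisfies $v_Z(S)>v^{\xi'}(S)$. Since $h\ge0$, this is possible only if $S$ reveals a member of $Z$.
\end{proof}

\subsection{Query Complexity and Computational Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Suppose that $\cM$ makes at most $Q$ queries. Fix the random choices of the construction, which include the coins of $\cM$, and run $\cM$ on $(v_\emptyset,v_{-i})$. The queries to player $i$ and her final bundle together reveal at most $Q+1$ codewords. The valuations $v_{\{z\}}$ and $v_\emptyset$ agree on all bundles that do not reveal $z$. So for every other codeword $z$, the run on $(v_{\{z\}},v_{-i})$ is identical, and the final bundle does not reveal $z$.

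Averaging Lemma~\ref{lem:find} over all $2^\ell$ sets $Z=\{z\}$ gives $(Q+1)/2^\ell\ge m^{-10}/8$. Since $\ell=\lfloor c_2\kappa\rfloor$ and $\log m\le c\kappa$, we get $Q\ge2^{c\kappa}$ if $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By decreasing $\gamma$ we may assume that it is rational and at most $1/2$. Let $\rho=(1-\gamma)n$, so that $\kappa\ge m^{2\eps}$. Given a Boolean formula, choose $m$ polynomial in its size and large enough that the analysis above applies and $\ell$ is at least the number of variables. Add dummy variables so that there are exactly $\ell$. Let $Z$ be the set of encodings of the satisfying assignments.

To evaluate $v_Z(S)$, we find the codeword that $S$ reveals, if there is one, and check whether it encodes a satisfying assignment. By Lemma~\ref{lem:decode}, a circuit for $v_Z$ can be built in polynomial time. All weights and probabilities are rationals of polynomial length, so the construction can be sampled in polynomial time up to an exponentially small error.

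We try all of the polynomially many tuples $(t,I,k,y)$ with $1\le y\le k\le m$ that satisfy (\ref{eq:adm}). Lemmas~\ref{lem:decode} and~\ref{lem:submod} hold for each of them. For each tuple we sample the construction $20m^{10}$ times and run $\cM$ on $(v_Z,v_{-i})$. We accept if the bundle of player $i$ ever reveals the encoding of a satisfying assignment. An unsatisfiable formula is never accepted. By Lemma~\ref{lem:find}, applied to the tuple of Lemma~\ref{lem:bias}, a satisfiable formula is accepted with probability at least $1/2$.
\end{proof}

\section{An Impossibility Result for Demand Queries}\label{sec:demand}

\begin{theorem}\label{thm:demand}
Let $m$ be large and $n=\lfloor m^{1/4}\rfloor$. Let $\cM$ be an incentive compatible percentage fee mechanism for $n$ XOS players and $m$ items that makes at most $\exp(m^{1/3})$ value, demand and XOS queries.
\begin{enumerate}
\item If on every instance the NSW is at least $OPT/\rho$ with probability at least $1/2$, then $\rho=\Omega(\log m/(\log\log m)^2)$.
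\item If on every instance the expected NSW is at least $OPT/\rho$, then $\rho=\Omega(\sqrt{\log m}/(\log\log m)^2)$.
\end{enumerate}
\end{theorem}

The idea is as follows. A player who wants many items must be persuaded to take only about $m/n$ of them. We show that demand queries can find her best bundle only if doubling the set of items that she wants raises her profit noticeably. But her profit cannot keep growing while her bundle stays small, and there is room for $\Omega(\log m)$ doublings.

\subsubsection*{The Hard Distribution}

The notation in this section is independent of Section~\ref{sec:sub}. Let
\[
s=\frac mn,\qquad L=\Big\lfloor\frac12\log_2n\Big\rfloor,\qquad r=s\ln L,\qquad\tau=m^{0.7}.
\]
Let $C\in[s/L,s]$ be a parameter that we choose at the end. For $t=0,\dots,L$, a \emph{random set of level $t$} contains each item independently with probability $\alpha_t=1-(1-1/n)^{2^t}$. Note that $1/n\le\alpha_t\le n^{-1/2}$. The union of two independent sets of level $t$ is a set of level $t+1$.

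Each player independently draws a uniform level $t\in\{0,\dots,L-1\}$ and a random set $A$ of that level. Her valuation is
\[
v_A(S)=\max\{C,|S\cap A|\}\quad\text{for }S\ne\emptyset .
\]
It is XOS, with one clause for each single item and one for $A$. We call the player \emph{lucky} if her bundle $S$ satisfies $C<|S\cap A|\le r$.

\begin{lemma}\label{lem:lucky}
Fix the coins of $\cM$, a player, and the valuations of the others. The player is lucky with probability at most $48r/(CL)+1/L$.
\end{lemma}

\begin{proof}
A player who always receives $\emptyset$ is never lucky. Otherwise let $q$ be given by Lemma~\ref{lem:menu}, and define
\[
u(A)=\max_Sq(S)\,|S\cap A| .
\]
The function $u$ is monotone, and one item changes it by at most $1$. Let $k_t$ be its mean over a random set of level $t$, so that $k_0\le\dots\le k_L$. By McDiarmid's inequality \cite{McD}, for a set of level $t$ each of the events $u(A)>k_t+\tau$ and $u(A)<k_t-\tau$ has probability at most $\exp(-2m^{0.4})$.

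Let $T(A)=S(v_A)\cap A$. If the player is lucky with the set $A$, then
\[
\max\{C,u(A)\}=\max_Sq(S)v_A(S)=q(S(v_A))\,|T(A)|\le u(T(A)).
\]
Since $T(A)\subseteq A$, in this case
\begin{equation}\label{eq:lucky}
C\le u(A)=u(T(A))\le|T(A)|\le r .
\end{equation}

Call a level $t<L$ \emph{active} if the player is lucky with probability at least $1/L$ at that level. Fix an active level $t$, and write $k=k_t$ and $\eta=k/(8r)$. Call $A$ \emph{regular} if the player is lucky with $A$ and $|u(A)-k|\le\tau$. A set of level $t$ is regular with probability at least $1/(2L)$. Since $s\ge m^{3/4}$ and $m$ is large, (\ref{eq:lucky}) gives
\begin{equation}\label{eq:sizes}
C/2\le k\le2r,\qquad\eta\le1/4,\qquad\eta k\ge10\tau,\qquad\alpha_tr+\tau\le k/8 .
\end{equation}

\begin{claim*}
If $t$ is active, then $k_{t+1}\ge(1+\eta/2)k$.
\end{claim*}

\begin{proof}[Proof of the claim]
Suppose not, and let $k'=(1+\eta/2)k+\tau$. The \emph{decoys} are the members of $\cB=\{B\subseteq M:u(B)\le k'\}$. For $S\ne\emptyset$ and regular $A$, define
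\[
v^0(S)=\max\Big\{k',\ \max_{B\in\cB}|S\cap B|\Big\},\qquad
v^A(S)=\max\big\{v^0(S),\ (1+\eta)|S\cap T(A)|\big\}.
\]
Both valuations are XOS. The list of $v^A$ is the list of $v^0$ followed by one new clause. We have $q(S)v^0(S)\le k'$ for all $S$. On the other hand, by (\ref{eq:lucky}) and (\ref{eq:sizes}),
\[
\max_Sq(S)v^A(S)\ge(1+\eta)(k-\tau)>k' .
\]
So on the report $v^A$, the mechanism must output a bundle $S$ with $v^A(S)>v^0(S)$. We show that it fails to do so for some regular $A$.

For $x\in[0,1]^M$, let $F(x)=\max\{k'-2,\ \max_{B\in\cB}x(B)\}$. We say that $x$ \emph{exposes} $A$ if $A$ is regular and $x(T(A))\ge F(x)-k/8$. We first bound the probability that a fixed $x$ exposes a random set of level $t$.

Draw two independent sets $A_1,A_2$ of level $t$. Suppose that $x$ exposes both, that $u(A_1\cup A_2)\le k'$, and that $|T(A_1)\cap A_2|\le k/8$. Then $B=T(A_1)\cup T(A_2)$ is a decoy, and
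\[
F(x)\ge x(B)\ge2\big(F(x)-k/8\big)-k/8 .
\]
This gives $F(x)\le3k/8<k'-2$, which is impossible. So if $x$ exposes both sets, one of the other two conditions fails. The first fails with probability at most $\exp(-2m^{0.4})$, since $k'>k_{t+1}+\tau$. Given a regular $A_1$, the variable $|T(A_1)\cap A_2|$ is binomial with mean at most $\alpha_tr$. By (\ref{eq:sizes}) and Hoeffding's inequality, the second condition also fails with probability at most $\exp(-2m^{0.4})$. Taking a square root,
\begin{equation}\label{eq:expose}
\Pr_A[x\text{ exposes }A]\le2\exp(-m^{0.4}).
\end{equation}

Now run the mechanism on the report $v^0$. We associate a vector $x$ with each query to our player and with her final bundle. In each case, let $A$ be a regular set that $x$ does not expose, and recall that $\eta|T(A)|\le k/8$.
\begin{itemize}
\item For a value query, an XOS query, or the final bundle, let $x$ be the indicator vector of the bundle $S$ in question. If $S\ne\emptyset$, the new clause gives $S$ a value of at most $x(T(A))+k/8<F(x)\le v^0(S)$. So $v^A$ and $v^0$ have the same value and the same first maximizing clause at $S$. This also holds for $S=\emptyset$.
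\item For a demand query with prices $p$, let $x_j=\max\{1-p_j,0\}$. If all prices exceed $2$, the new clause gives every non-empty bundle a negative profit. Otherwise, under $v^0$ some single item has profit at least $k'-2$. For each decoy $B$, the bundle $\{j\in B:p_j<1\}$ has profit at least $x(B)$. So the best profit under $v^0$ is at least $F(x)$, while the new clause gives a profit of at most $x(T(A))+k/8<F(x)$. In both cases $v^A$ and $v^0$ have the same set of profit maximizing bundles.
\end{itemize}
We have $(\exp(m^{1/3})+1)\cdot2\exp(-m^{0.4})<1/(2L)$. By (\ref{eq:expose}), some regular $A$ is exposed by none of these vectors. The run on $v^A$ is then identical to the run on $v^0$, and its final bundle satisfies $v^A(S)=v^0(S)$. This is the desired contradiction.
\end{proof}

By the claim, every active level satisfies
\[
\frac1{k_t}-\frac1{k_{t+1}}\ge\frac\eta{3k}=\frac1{24r}.
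\]
At the first active level we have $1/k_t\le2/C$. From there on, $1/k_t$ is positive and non-increasing. So at most $48r/C$ of the $L$ levels are active, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
Since $\alpha_t\ge1/n$, we can couple the players' sets so that they contain independent sets of level $0$. Whenever an item lies in exactly one of these subsets, give it to the corresponding player. Each player receives at least $s/e$ items in expectation. By the Chernoff bound, $OPT\ge s/3$ with probability $1-o(1)$.

Let $f$ be the fraction of players whose value in the output of $\cM$ exceeds $C$. Their values sum to at most $m$. By the AM-GM inequality, and since $f^{-f}\le2$ and $s/C\le L$,
\begin{equation}\label{eq:nsw}
\mathrm{NSW}\le C^{1-f}(s/f)^f\le2CL^f ,
\end{equation}
where the middle expression is read as $C$ if $f=0$. At most $m/r=n/\ln L$ players receive more than $r$ items. So $f\le1/\ln L+f'$, where $f'$ is the fraction of lucky players. Lemma~\ref{lem:lucky} gives $\E[f']=O(s\ln L/(CL))$.

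For the first part, take $C=s(\ln L)^2/L$. By Markov's inequality, $f=O(1/\ln L)$ with probability at least $0.9$, and then $\mathrm{NSW}=O(C)$ by (\ref{eq:nsw}). Hence there is an instance with $OPT\ge s/3$ on which the NSW is $O(C)$ with probability more than $1/2$. Therefore $\rho=\Omega(L/(\ln L)^2)$.

For the second part, take $C=s/\sqrt L$. Then $\Pr[f'>1/\ln L]=O((\ln L)^2/\sqrt L)$. Outside this event the NSW is $O(C)$, and it is always at most $C+s\le2s$. So its expectation is $O(s(\ln L)^2/\sqrt L)$, and $\rho=\Omega(\sqrt L/(\ln L)^2)$. Since $L=\Theta(\log m)$, both parts follow.
\end{proof}

\section{Conclusion and Future Directions}

Percentage fees make the Nash Social Welfare implementable, but they do not remove the conflict between incentives and computation. For submodular valuations and value queries, the mechanisms of \cite{DOV} are optimal up to polylogarithmic factors, even among mechanisms with arbitrary contingent fees.

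For demand queries our answer is incomplete. We rule out a constant ratio, but the best known upper bound is still $\tilde O(\sqrt m)$. Theorem~\ref{thm:demand} also does not cover submodular valuations or other kinds of fees. Both of our proofs make a single player's choice hard to compute, so neither applies to general communication, where a player can simply announce her choice. Is a polylogarithmic ratio possible in that model?

Finally, additive valuations remain open. The hardness result of \cite{DOV} covers them only for maximal-in-range mechanisms, and our bonus construction leaves the additive class. Is there a polynomial time percentage fee mechanism with a constant ratio for any number of additive players?

\end{document}
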